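\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{set}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Varieties with nef and bad anticanonical divisor and irregular anticanonical fibre}}
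\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie classified the smooth rationally connected threefolds with nef and not semi-ample anticanonical divisor whose anticanonical fibration has non-rational fibres. We extend this classification to klt pairs of any dimension without irregular quasi-\'etale covers. Up to crepant equivalence, those with maximally irregular fibre are twists of abelian fibrations with semi-ample anticanonical divisor, and every such twist exists.
\end{abstract}

\section{Introduction}
The structure theorems of Cao--H\"oring \cite{CH} and Matsumura--Wang \cite{MW} separate a projective variety with nef anticanonical divisor into a part with trivial canonical class and a rationally connected part. If $-K_X$ is semi-ample, then $X$ is fibred in Calabi--Yau varieties over a variety of Fano type \cite{Amb}. Otherwise the Iitaka dimension of $-K_X$ is smaller than its numerical dimension, and $-K_X$ is called bad.

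We study the bad case when the fibres of the anticanonical Iitaka fibration are as irregular as possible. In dimension three this means that they are non-rational surfaces. We show that, in every dimension, such varieties come from the semi-ample case: one reglues an abelian fibration along a cocycle with values in a quotient of its Hodge bundle.

\subsection{Previous work}
Let $X$ be a smooth rationally connected threefold with $-K_X$ nef and not semi-ample. By work of Bauer and Peternell \cite{BP}, $-K_X$ has Iitaka dimension $1$ and numerical dimension $2$. Xie \cite{Xie1} classified the case where $|{-}K_X|$ has no fixed divisor, and showed that otherwise its mobile part becomes base-point-free after flops. Our starting point is the following theorem.

\begin{thm}{\rm(\cite[Theorem 1.4]{Xie2})}\label{xie}
Let $X$ be as above. Assume that $|{-}K_X|$ has a fixed divisor and that its mobile part defines a morphism $X\to\pr^1$ with non-rational general fibre. Then $X=\pr(\cV)$ for the non-split extension
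\[
0\to\ol_Y\to\cV\to\ol_Y(K_Y)\to0
\]
on a relatively minimal rational elliptic surface $Y$ with a section. Conversely, every such $\pr(\cV)$ has these properties.
\end{thm}

The proof uses Mori's list of extremal contractions of smooth threefolds. In higher dimension, a single fibre is described by the next result. It is due to Cao \cite{Cao} in the smooth case, and to Wang \cite[Theorem A]{Wang} and Matsumura--Wang \cite[Corollary 4.9]{MW} in general. The group-theoretic form follows Li and Xu \cite{LX}.

\begin{thm}\label{alb}
Let $(F,\Delta_F)$ be a projective klt pair with $-(K_F+\Delta_F)$ nef. Then its Albanese map is a locally constant fibration of pairs. In particular, $\Aut^0(F,\Delta_F)$ acts transitively on the Albanese variety.
\end{thm}

Theorem \ref{xie} answers two further questions in dimension three: which irregular fibres occur, and how they fit together. We address both in any dimension.

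\subsection{Main results and organisation of the paper}

\begin{set}\label{setup}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$ such that $M=-(K_X+\Delta)$ is nef, with numerical dimension $\nu$ and Iitaka dimension $\kappa\ge0$. Let $f\colon X\dashrightarrow B$ be the Iitaka fibration of $M$, let $K=\C(B)$, and let $F$ be a very general fibre of a resolution of $f$.

We call $F$ \emph{maximally irregular} if $M$ is big on the general fibres of the Albanese map of $F$.
\end{set}

If $M$ is not semi-ample and $F$ is a surface, this says exactly that $F$ is non-rational (Lemma \ref{surface}). In general it implies $q(F)=n-\nu$, and Theorem \ref{anyfib} explains the name.

We write $\tilde q(X)=0$ if no finite quasi-\'etale cover of $X$ is irregular. This holds for every rationally connected manifold. Two birational pairs are \emph{crepant} if they have the same log discrepancies. This relation replaces the flops of dimension three.

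Let $Y_K$ be a torsor under an abelian variety over $K$, and let $U$ be a $K$-vector space with an inclusion $U^\vee\subset H^1(Y_K,\ol)$. The inclusion defines an extension
\begin{equation}\label{ext}
0\to\ol_{Y_K}\to\cV\to U^\vee\otimes\ol_{Y_K}\to0
\end{equation}
and a $U$-torsor $P=\pr(\cV)\setminus\pr(U^\vee\otimes\ol)$ over $Y_K$. On a suitable Galois alteration $\tilde B$ of $B$, the space $U$ extends canonically to a quotient $\cU$ of the Hodge bundle, and $P$ is given by a cocycle with values in $\cU$. A pair over $Y_K$ which is invariant under $\cU$ can be reglued along this cocycle. We call the result its \emph{twist}; the precise construction is in Subsection \ref{twists}. Twisting turns $Y_K\times U$ into $P$.

\begin{df}\label{split}
A projective klt pair $(X_0,\Delta_0)$ is \emph{split of type $(Y_K,U)$} if
\begin{itemize}
\item $X_0$ is birational to $Y_K\times_KU$;
\item $-(K_{X_0}+\Delta_0)$ is semi-ample, and the fibration it defines is birationally the projection to $U$;
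\item after base change to $\tilde B$, translation by a section of $\cU$ over any open set $B'\subset\tilde B$ is crepant over $B'$.
\end{itemize}
\end{df}

\begin{thm}\label{main}
{\rm(A)} In Setup \ref{setup}, assume that $F$ is maximally irregular and that $\tilde q(X)=0$. Then $X$ is birational over $B$ to $\pr(\cV)$ for an extension \eqref{ext} with
\[
\dim Y_K=n-\nu,\qquad \dim U=\nu-\kappa,
\]
and $(X,\Delta)$ is crepant to the twist of a split pair of type $(Y_K,U)$. In particular $2\nu\le n+\kappa$.

\smallskip
{\rm(B)} Conversely, let $B$ be any projective variety and let $(X_0,\Delta_0)$ be a split pair of type $(Y_K,U)$. Then its twist is crepant to a pair as in Setup \ref{setup}, with Iitaka base $B$, with maximally irregular fibre, and with $\nu-\kappa=\dim U$.
\end{thm}

Twisting is invertible, so for a fixed cocycle the theorem gives a bijection between crepant classes. The threefolds of Theorem \ref{xie} are the twists of $\pr(\ol_Y\oplus\ol_Y(K_Y))$. Every value of $\nu-\kappa$ occurs for rationally connected manifolds, and the inequality in (A) is sharp (Example \ref{hilb}). The condition on $\tilde q$ cannot be dropped, even for terminal rationally connected threefolds (Example \ref{torusex}).

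For almost holomorphic fibrations, no assumption on the fibre is needed.

\begin{thm}\label{anyfib}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef and $\tilde q(X)=0$. Let $f\colon X\dashrightarrow B$ be any almost holomorphic fibration, with very general fibre $F$. Then the largest anti-affine subgroup of $\Aut^0(F,\Delta|_F)$ contains no non-trivial torus.

Moreover, $(X,\Delta)$ is crepant to the twist of a klt pair $(X_0,\Delta_0)$ which is birationally fibred in abelian varieties of dimension $q(F)$, with $-(K_{X_0}+\Delta_0)$ the pull-back of a nef divisor on the base. If $f$ is the fibration of Setup \ref{setup}, then $q(F)\le n-\nu$, with equality if and only if $F$ is maximally irregular.
\end{thm}

In dimension three we make the Gorenstein case explicit. This removes from Theorem \ref{xie} both the smoothness and the assumptions on $|{-}K_X|$.

\begin{thm}\label{three}
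Let $X$ be a rationally connected projective threefold with Gorenstein canonical singularities. Assume that $-K_X$ is nef, not semi-ample and of Iitaka dimension $1$, and that $F$ is non-rational. Then $X$ has a crepant resolution which is obtained by flops from one of the threefolds of Theorem \ref{xie}.
\end{thm}

We do not enumerate split pairs in higher dimension. Nor do we treat fibres which are not maximally irregular when $f$ is not almost holomorphic.

\medskip\noindent
{\bf Plan.} Section \ref{prelim} contains the two tools: a Liouville theorem for nef divisors on degenerating torsors (Proposition \ref{liouville}), and the construction of twists. In Section \ref{class} we show that $F$ is birational to an anti-affine group, exclude tori in this group, and prove Theorems \ref{main} and \ref{anyfib}. Section \ref{last} contains the proof of Theorem \ref{three} and the examples.

\section{Preliminary}\label{prelim}
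We work over $\C$. Results over $\C$ also apply to geometric generic fibres, since $\bar K\simeq\C$ as abstract fields.

\subsection{Notation and terminology}
We follow \cite{KM}. Boundaries have rational coefficients, which may be negative for a \emph{sub-pair}. We write $\Delta=\Delta^+-\Delta^-$ for the positive and negative parts, and $a(E)$ for the log discrepancy of $E$. Resolutions and generically finite covers always carry the crepant sub-boundary.

We identify a $\Q$-Cartier divisor $N$ with its pull-backs to higher models. Thus $N$ is determined by the numbers $v(N)$, where $v$ runs over the divisorial valuations. It is \emph{defined on} a model if it is pulled back from that model.

For a rational $p$-form $\omega$ and a prime divisor $E$ on some model, let $\ell_E(\omega)$ be the order of $\omega$ along $E$ as a section of $\Omega^p(\log E)$. Then
\[
\ell_E(\omega\wedge\omega')\ge\ell_E(\omega)+\ell_E(\omega').
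\]
For a non-zero rational section $\Omega$ of $rK_X$, put $\ell_E(\Omega)=1+\frac1r\ord_E\Omega$ and
\[
M_\Omega=-\tfrac1r\dv\Omega-\Delta\sim_\Q-(K_X+\Delta).
\]
Then
\begin{equation}\label{disc}
a(E)=\ell_E(\Omega)+\ord_EM_\Omega .
\end{equation}
So a birational map preserving $\Omega$ is crepant if and only if it preserves $M_\Omega$.

We use three standard facts.
\begin{itemize}
\item If $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is nef with $\kappa=\nu$, then it is semi-ample \cite[Theorem 6.1]{Kaw85}, \cite{Fuj}.
\item If $(Z,\Theta)$ is a projective klt pair, $L\sim_\Q K_Z+\Theta+N$ is Cartier and $N$ is nef, then $H^i(Z,L)=0$ for $i>\dim Z-\nu(N)$ (Kawamata--Viehweg vanishing).
\item A nef divisor which is vertical for a fibration is pulled back from a model of the base. This follows from flattening and Zariski's lemma.
\end{itemize}

\subsection{Results on algebraic groups}
A group $G$ is \emph{anti-affine} if all its regular functions are constant; see \cite{Bri09} for what follows. Such a group is connected and commutative, and acts trivially on every rational representation. It is an extension
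\begin{equation}\label{chev}
0\to T\times U\to G\to A'\to0
\end{equation}
of an abelian variety by the product of a torus and a vector group. An extension \eqref{chev} is anti-affine if and only if the classifying maps
\[
c\colon X^*(T)\to\Pic^0(A'),\qquad U^\vee\to H^1(A',\ol)
\]
are injective. Every connected group is generated by its largest connected affine subgroup and its largest anti-affine subgroup. Every birational action has a smooth projective equivariant model \cite{Bri22}.

A birational action of a connected commutative group preserves some non-zero rational top form $\Omega$. Indeed, take vector fields $\partial_1,\dots,\partial_r$ of the action which form a basis of the tangent space to the generic orbit, and a transcendence basis $h_1,\dots,h_s$ of the invariant functions. Define $\Omega$ by $\iota_{\partial_1}\cdots\iota_{\partial_r}\Omega=dh_1\wedge\dots\wedge dh_s$.

\begin{lem}\label{model}
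Let a connected group $G$ act on a projective variety $Z$, and let $N$ be a $G$-invariant $\Q$-Cartier divisor on some model of $Z$. Then $N$ is defined on a smooth projective equivariant model over $Z$.

The same holds if $G$ is a vector bundle acting over a base and $N$ is invariant under local sections. A finite group which normalises the action and preserves $N$ can be made to act on the model.
\end{lem}
\begin{proof}
There are non-zero ideals $I_1,I_2\subset\ol_Z$ and $r\in\Q$ with $v(N)=r(v(I_1)-v(I_2))$ for all $v$. Taking products of conjugates, we may assume that they are invariant under the finite group. Let $I_j'$ be the sum of all $G$-translates of $I_j$. For a given $v$ and a general $g\in G$ we have $v(g^*I_j)=v(I_j')$. Hence
\[
v(N)=v(g^*N)=r\big(v(I_1')-v(I_2')\big),
\]
and a functorial log resolution of $I_1'I_2'$ is the required model. A vector bundle action is locally an action of $\Ga^d$, and the ideals $I_j'$ glue.
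\end{proof}

\begin{lem}\label{gm}
Let $\Gm$ act faithfully and birationally on the underlying variety of a klt sub-pair, preserving $\Omega$. Write the variety birationally as $Z\times\Gm$. Then $M_\Omega$ has positive order along $Z\times\{0\}$ and along $Z\times\{\infty\}$.
\end{lem}
\begin{proof}
An invariant $\Omega$ has $\ell_E(\Omega)=0$ along both divisors. Apply \eqref{disc}.
\end{proof}

\subsection{Results on torsors over curves}
Let $J=\Gm^a\times\Ga^b$ and $d=a+b$. The group $J$ acts linearly on $\pr^d$, and its open orbit is the complement of $a+1$ hyperplanes. So a $J$-torsor $\cP$ has a compactification $\overline{\cP}=\pr(\mathcal W)$, with reduced boundary $\Theta$ and tautological class $\xi$.

A torsor over a projective curve \emph{has degree zero} if the line bundles attached to the characters of $J$ have degree zero on every component. Then $\mathcal W$ is an iterated extension of such line bundles. Hence $\xi$ is nef, $\xi^{d+1}=0$ and $\Theta\equiv(a+1)\xi$.

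\begin{lem}\label{curve}
Let $\cP$ be a $J$-torsor of degree zero over a smooth projective curve $C$. Let $\mu\colon Q\to\overline{\cP}$ be a smooth projective model, and let $E$ be a $\Q$-divisor on $Q$ with $-E$ nef. Assume that over $\cP$ the divisor $E$ is effective, with support $\mu^{-1}(\Sigma)$ for a closed set $\Sigma\subset\cP$. Then
\[
\Sigma=\cP'\times^{J'}\Sigma'
\]
for a reduction $\cP'$ of $\cP$ to a subgroup $J'$ and a closed $J'$-stable set $\Sigma'\subset J$.
\end{lem}
\begin{proof}
Let $V$ be the closure of a component of $\Sigma$, of codimension $r$.

\medskip
{\em Step 1.} We show that $\xi^{\dim V}\cdot V=0$.

Put $N=-E$, and take $k$ so large that $E'=E+k\mu^*\Theta$ is effective. Then $N+E'\equiv k'\xi$ with $k'>0$, and
\[
0=(k'\xi)^{d+1}=N^{d+1}+\sum_{i=0}^dE'\cdot(k'\xi)^i\cdot N^{d-i}.
\]
All terms are non-negative. So $E_j\cdot\xi^{\dim V}\cdot N^{r-1}=0$ for every component $E_j$ of $E'$. By the projection formula, it suffices to find an $E_j$ with image $V$ such that $N$ is big on the general fibre of $E_j\to V$.

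Restrict to a transversal slice at a general point of $V$. We may assume that $Q$ dominates the blow-up of this point. Let $E_0$ be the pull-back of its exceptional divisor. Since $E$ is supported on the whole fibre, $E\ge\epsilon E_0$ for some $\epsilon>0$. Both $-E$ and $-E_0$ are $\mu$-nef. Replacing one factor at a time, we get
\[
E\cdot(-E)^{r-1}\ge\epsilon^rE_0\cdot(-E_0)^{r-1}=\epsilon^r>0,
\]
which gives the required component.

\medskip
{\em Step 2.} We construct the reduction.

Let $J'$ be the common kernel of the homomorphisms from $J$ to $\Gm$ or $\Ga$ which turn $\cP$ into a trivial torsor. Then $\cP/J'$ is trivial, so $\cP$ reduces to a $J'$-torsor $\cP'$. We have $\ol(\cP')=\C$. Indeed, a non-trivial character of $J'$ gives a non-trivial line bundle of degree zero, so only functions of weight zero exist. Let $U'$ be the unipotent part of $J'$. The leading term of a function of degree $k$ along $U'$ lies in the kernel of
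\[
S^kU'^\vee\to S^{k-1}U'^\vee\otimes U'^\vee\subset S^{k-1}U'^\vee\otimes H^1(C,\ol_C),
\]
and this map is injective for $k>0$.

\medskip
{\em Step 3.} We conclude.

Since $\xi$ is relatively ample, Step 1 shows that $V$ dominates $C$. Let its fibres have dimension $s$ and degree $e$. Their Chow forms give a nowhere vanishing section of $(S^e\mathcal W^\vee)^{\otimes(s+1)}\otimes L$, where $L$ is a line bundle of degree $\xi^{s+1}\cdot V=0$. So $L^{-1}$ is isomorphic to a graded piece of $(S^e\mathcal W^\vee)^{\otimes(s+1)}$, and is attached to a character of $J'$. The section is therefore an equivariant map from $\cP'$ to a vector space. It is constant by Step 2. Hence the fibres of $V$ become one fixed subset of $\pr^d$ in the trivialisations given by the points of $\cP'$. This holds for every $V$, which proves the lemma.
\end{proof}

The next result is an algebraic analogue, for degenerating families, of the rigidity observed in \cite[Example 1.7]{DPS}.

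\begin{prop}\label{liouville}
Let $(S,0)$ be a smooth pointed curve, and let $\mathcal C\to S$ be a projective family of curves with $\mathcal C$ smooth and with reduced, connected, simple normal crossing fibre $C_0$. Let $\cP\to\mathcal C$ be a $J$-torsor. Assume that $\cP_0\to C_0$ has degree zero, and that $\cP_0/J''$ is a non-trivial torsor for every proper closed subgroup $J''\subset J$.

Let $N$ be a nef $\Q$-Cartier divisor on a projective variety $X$, and let $\psi\colon\cP\dashrightarrow X$ be a rational map. Assume that $\psi^*N$, computed on a resolution proper over $\cP$, is supported over $0$. Then $\psi^*N$ is a multiple of the fibre over $0$. In particular, it has the same order at $0$ along all sections of $\cP\to S$.
\end{prop}
\begin{proof}
Let $\mu\colon\mathcal Q\to\overline{\cP}$ resolve $\psi$. Let $c$ be the smallest number such that $E=c\mathcal Q_0-\psi^*N$ is effective over $\cP$. Since $-E$ is nef over $S$, the negativity lemma \cite[Lemma 3.39]{KM} shows that over $\cP$ we have $\Supp E=\mu^{-1}(\Sigma)$, with $\Sigma\subset\cP_0$ closed. By the choice of $c$ we have $\Sigma\ne\cP_0$. Suppose that $\Sigma\ne\emptyset$.

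Let $C$ be a component of $C_0$. Either $\cP|_C\subset\Sigma$, or Lemma \ref{curve} applies to a resolution of the strict transform of $\overline{\cP}|_C$. In both cases the fibres of $\Sigma$ over the points of $C$ are translates of one subset of $J$. As $C_0$ is connected, all fibres of $\Sigma\to C_0$ are translates of one closed set $\Sigma'$, with $\emptyset\ne\Sigma'\ne J$.

The stabiliser $J''$ of $\Sigma'$ is a proper subgroup, and $\Sigma$ defines a set-theoretic section of $\cP_0/J''\to C_0$. Over each component this section is induced by the reduction in Lemma \ref{curve}, so it is regular there. Since $C_0$ is nodal, it is regular on $C_0$. This contradicts the assumption.
\end{proof}

\subsection{Twists}\label{twists}
Fix $K=\C(B)$, a torsor $Y_K$ under an abelian variety, and $U^\vee\subset H^1(Y_K,\ol)$. Choose a finite Galois extension $\tilde K/K$, with group $\Gamma$, which trivialises the monodromy on $H^1(-,\Z/3)$. Choose a $\Gamma$-equivariant model
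\[
\pi\colon\tilde Y\to\tilde B
\]
of $Y_{\tilde K}$, with $\tilde Y$ and $\tilde B$ smooth and projective, and with $\pi$ smooth outside a simple normal crossing divisor. The local monodromies on $H^1$ are unipotent. So $R^1\pi_*\ol$ is the canonical extension of the Hodge bundle of type $(0,1)$ \cite[Theorem 2.6]{Kol86}, and its dual is nef \cite{Kaw81}. Canonical extensions with unipotent monodromy commute with pull-back. After blowing up, we may therefore assume that $U^\vee$ extends to a subbundle $\cU^\vee\subset R^1\pi_*\ol$. Then $\cU$ is a nef vector bundle.

Since $\ol_{\tilde B}$ is a direct summand of $R\pi_*\ol$, the Leray spectral sequence lifts this inclusion to a class in $H^1(\tilde Y,\pi^*\cU)$. By averaging, we choose a lift represented by a $\Gamma$-invariant cocycle $(u_{ij})$ on a covering by $\Gamma$-stable affine open sets $Y_i$. It defines a $\pi^*\cU$-torsor $\tilde P\to\tilde Y$ extending $P$. We fix these choices.

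\begin{df}
Let $(X,\Delta)$ be a projective klt sub-pair such that $K$ is algebraically closed in $\C(X)$. Suppose given a dominant map $X_K\dashrightarrow Y_K$ from its generic fibre, and a birational action of $U$ over $Y_K$. Let $\tilde X$ be its base change to $\tilde K$. We call $(X,\Delta)$ a \emph{$\cU$-pair} if every section of $\cU$ over an open set $B'\subset\tilde B$ preserves the log discrepancies of the divisors over $\tilde X$ with centre over $B'$.
\end{df}

For a $\cU$-pair, $\tilde X$ has a projective model over $\tilde Y$ on which $\Gamma$ and $\pi^*\cU$ act regularly. To see this, embed a normal equivariant model of the generic fibre over $Y_K$ in $\pr(R)$, where $R$ is a representation of $U$. Extend $R$ to a $\Gamma$-equivariant coherent sheaf on $\tilde Y$, and add its images under the $S^j\pi^*\cU$. Only finitely many of these are non-zero. Now take the closure in the projectivisation.

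Choose a $U$-invariant top form $\Omega$ on $X$. By \eqref{disc} and Lemma \ref{model}, there is a smooth equivariant model $\varphi\colon Z\to\tilde Y$ on which $M_\Omega$ is defined. It carries an invariant sub-boundary $\Delta_Z$ such that $(Z,\Delta_Z)/\Gamma$ is crepant to $(X,\Delta)$.

For $\tau\in\C$, let $Z^\tau$ be obtained by gluing the open sets $\varphi^{-1}(Y_i)$ along the translations by $\tau u_{ij}$. The action of $\Gamma$, the form $\Omega$ and all invariant divisors are inherited by $Z^\tau$. Every line bundle $L$ on $Z$ has a unique linearisation under the unipotent group $\pi^*\cU$, so it gives a line bundle $L^\tau$. Thus the $Z^\tau$ form a projective family over $\mathbb A^1$. Put
\[
(X^\tau,\Delta^\tau)=(Z^\tau,\Delta_Z^\tau)/\Gamma .
\]
This is again a $\cU$-pair, and its crepant class does not depend on $Z$. The \emph{twist} of $(X,\Delta)$ is $(X^1,\Delta^1)$, with the sign chosen so that $Z^1$ is the contracted product of $Z$ and $\tilde P$. The inverse operation is given by $\tau=-1$. The construction is modelled on the Tate--Shafarevich twist.

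\begin{prop}\label{transfer}
Let $(X,\Delta)$ be a $\cU$-pair with $\Delta\ge0$ and $M=-(K_X+\Delta)$ nef. Then every $(X^\tau,\Delta^\tau)$ is crepant to a projective klt pair with effective boundary, whose anti-log-canonical divisor is nef of numerical dimension $\nu(M)$.
\end{prop}
\begin{proof}
{\em Step 1.} We show that $L^\tau$ is nef whenever $L$ is nef on $Z$.

By passing to the limit we may assume that $L$ is very ample. The bundle $\pi^*\cU$ acts on $\varphi_*L$ by commuting nilpotent endomorphisms. So for large $k$, each global section of $L$ extends to a map of $\operatorname{Sym}\pi^*\cU$-modules
\[
\mathcal S=\operatorname{Sym}\pi^*\cU/(\pi^*\cU)^k\longrightarrow\varphi_*L .
\]
We obtain an equivariant surjection $\varphi^*\mathcal S^{\oplus l}\to L$. Hence $L^\tau$ is a quotient of the pull-back of $(\mathcal S^\tau)^{\oplus l}$. The reglued bundle $\mathcal S^\tau$ is an iterated extension of the nef bundles $S^j\pi^*\cU$, so it is nef. Thus $L^\tau$ is nef.

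Intersection numbers are constant in the family, so $\nu(L^\tau)=\nu(L)$.

\medskip
{\em Step 2.} We transport the negative part of the boundary, using the method of \cite[Section 4]{HMX}.

The family of the $(X^\tau,\Delta^\tau)$ is covered by open sets which are products with $\mathbb A^1$. A functorial resolution therefore gives a log smooth projective family $(X'_\tau,\Delta_\tau)$ over $\mathbb A^1$. After blowing up strata, we may assume that the components of $\Delta_\tau^+$ are disjoint \cite[Proposition 2.36]{KM}. By Step 1, $M_\tau=-(K_{X'_\tau}+\Delta_\tau)$ is nef. Choose $r$ with $rM_\tau$ Cartier, an integer $t\ge2r\dim X$, and a relatively ample $H$. Put
\[
L_\tau=\Delta_\tau^-+tM_\tau+\epsilon H_\tau\sim_\Q K_{X'_\tau}+\Delta_\tau^++(t+1)M_\tau+\epsilon H_\tau .
\]

Consider first $\tau=0$. The components of $\Delta_0^-$, and all divisors exceptional over $X'_0$, have log discrepancy greater than $1$. They are therefore exceptional over $X$. So the pull-back of $\Delta_0^-$ to a common resolution is exceptional over $X$, and $N_\sigma(\Delta_0^-+tM_0)=\Delta_0^-$ in the notation of \cite[Chapter III]{Nak}. It follows that, for rational $0<s\ll\epsilon\ll1$, for every component $E_0$ of $\Delta_0^-$ and all divisible $k$,
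\[
h^0\big(k(L_0-sE_0)\big)=h^0(kL_0).
\]

Both $L_\tau$ and $L_\tau-sE_\tau$ have the form $K_{X'_\tau}+\Delta_\tau^++(\text{ample})$. Log plurigenera are constant in log smooth projective families with boundary coefficients less than $1$ \cite[Theorem 4.2]{HMX}. So the same equality holds for every $\tau$. Thus $\Supp\Delta_\tau^-$ lies in the stable base locus of $L_\tau$.

\medskip
{\em Step 3.} We contract $\Delta_\tau^-$.

By \cite{BCHM}, an $L_\tau$-MMP with scaling ends with a good minimal model. It contracts $\Delta_\tau^-$ by Step 2. We claim that every step is $M_\tau$-trivial. As long as $rM_\tau$ is nef and Cartier, the contracted ray is negative for the klt divisor $K+\Delta_\tau^++\epsilon H_\tau$. By the bound on the length of extremal rays, it contains a curve $C$ with $(t+1)M_\tau\cdot C<2\dim X$. Hence $M_\tau\cdot C=0$, and $rM_\tau$ stays nef and Cartier after the step. So the MMP is crepant for $\Delta_\tau$, and the boundary of its output is effective.
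\end{proof}

\section{Classification result}\label{class}
In this section $F$ denotes the geometric generic fibre, and $q=q(F)$. We prove Theorems \ref{main} and \ref{anyfib} together, in the following setting.

\begin{set}\label{homog}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef, and let $f\colon X\dashrightarrow B$ be a rational fibration. Assume that an anti-affine group $G$ over $K=\C(B)$ acts faithfully on the generic fibre by crepant birational maps, and acts transitively on its Albanese torsor $Y_K$.

We use the notation \eqref{chev}. We fix a $G$-invariant top form $\Omega$ on $X$, and put $M=M_\Omega$.
\end{set}

By the Nishi--Matsumura theorem (see \cite{LX}), $A'$ is then isogenous to the Albanese variety. By Theorem \ref{alb}, every almost holomorphic fibration satisfies Setup \ref{homog}, with $G$ the largest anti-affine subgroup of $\Aut^0(F,\Delta|_F)$.

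\subsection{Structure of the general fibre}
If the Iitaka fibration is not almost holomorphic, the boundary of $F$ may have negative coefficients, and Theorem \ref{alb} does not apply. We use generic vanishing instead. The argument with an isolated point below goes back to Ein and Lazarsfeld \cite{EL}.

\begin{prop}\label{fibre}
In Setup \ref{setup}, assume that $F$ is maximally irregular. Then $q=n-\nu$, Setup \ref{homog} holds, and the generic fibre is birational to a $G$-torsor.
\end{prop}
\begin{proof}
In this proof we choose a pluricanonical form $\Omega$ such that $M=M_\Omega$ is effective and a multiple of $M$ belongs to a linear system defining $f$. Let $(F,\Delta_F)$ be the geometric generic fibre of a log resolution, and let $F^\circ$ be that of the morphism $X\setminus\Supp M\to B$.

The morphism $F\setminus\Supp M\to F^\circ$ is proper and birational, and it contracts $\Delta_F^-$. Since $F^\circ$ has rational singularities, the Albanese map $\alpha\colon F\to A$ induces a morphism $F^\circ\to A$. For divisible $m$, put
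\[
\cE_m=\alpha_*\ol_F\big(mM+\lceil-\Delta_F\rceil\big),\qquad \cA=\alpha_*\ol_{F^\circ}=\bigcup_m\cE_m .
\]
Since $\kappa(M|_F)=0$, we have $H^0(A,\cE_m)=H^0(A,\cA)=\bar K$.

\medskip
{\em Step 1.} We show that each $\cE_m$ is a homogeneous vector bundle, and that $q=n-\nu$.

We have
\[
mM+\lceil-\Delta_F\rceil\sim_\Q K_F+\{\Delta_F\}+(m+1)M,
\]
and $M$ is nef and $\alpha$-big. So the higher direct images of this divisor vanish. Likewise $H^i(\phi^*\cE_m\otimes H)=0$ for $i>0$, every isogeny $\phi$ onto $A$ and every ample $H$. By \cite[Theorem 1.2]{Hac}, the Fourier--Mukai transform of the derived dual of $\cE_m$ is a shifted sheaf. Up to sign, its support is
\[
V_m=\{\beta\in\Pic^0(A)\mid H^0(\cE_m\otimes\beta)\ne0\}.
\]
By \cite{Muk}, $\cE_m$ has a non-zero unipotent direct summand if $0$ is an isolated point of $V_m$, and $\cE_m$ is a homogeneous bundle if $V_m$ is finite.

Suppose that $V_m$ contains an irreducible curve. Multiplying sections in $\cA$, we find a non-zero abelian subvariety $\Pic^0(A_1)\subset\Pic^0(A)$ and a divisor $L=m'M+\alpha^*\beta_0$ such that $|L+\alpha^*\beta|\ne\emptyset$ for all $\beta\in\Pic^0(A_1)$. If the curve contains $0$, we can take $\beta_0=0$.

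Let $\Phi$ be a very general fibre of the Iitaka fibration of $L$. For general $\beta$, members of $|L+\alpha^*\beta|$ and $|L-\alpha^*\beta|$ add up on $\Phi$ to the unique member of $|2L|_\Phi|$. So $\beta|_\Phi$ takes finitely many values, and $\Phi$ is contracted by $\alpha_1\colon F\to A_1$. Hence
\begin{equation}\label{dom}
kL-\alpha_1^*H_1\text{ is effective for some }k>0\text{ and some ample }H_1.
\end{equation}

For $\beta_0=0$ this contradicts $\kappa(M|_F)=0$. So $0$ is isolated in $V_m$. The unipotent summand shows that $\alpha$ is surjective and that $H^q(F,mM+\lceil-\Delta_F\rceil)\ne0$. Put $d=\dim F-q$. Kawamata--Viehweg vanishing gives $\nu(M|_F)\le d$, and equality holds because $M$ is $\alpha$-big. For arbitrary $\beta_0$ and for $H$ ample on $A$, \eqref{dom} would now give
\[
0=km'M^{d+1}\cdot\alpha^*H^{q-1}\ge M^d\cdot\alpha_1^*H_1\cdot\alpha^*H^{q-1}>0 .
\]
So $V_m$ is finite.

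Finally, $\nu\le\dim B+\nu(M|_F)$ by \cite[Proposition V.2.7]{Nak}. The reverse inequality holds because a multiple of $M$ dominates the pull-back of an ample divisor on $B$. Thus $\nu=n-q$.

\medskip
{\em Step 2.} We construct $G$.

Since $M$ is $\alpha$-big, some $\cE_m$ generates the function field of $F$ over that of $A$. The automorphisms of $\cE_m$ covering translations form an algebraic group which surjects onto $A$. Let $G$ be its largest anti-affine subgroup. It is defined over $K$, because $\cE_m$ descends to $Y_K$.

Given finitely many homogeneous bundles including $\cE_m$, consider the anti-affine part of the fibre product over $A$ of their groups. It surjects onto $G$. It also acts trivially on the finite-dimensional spaces of homomorphisms between tensor products of these bundles. So all inclusions and multiplication maps between the $\cE_{m'}$ are equivariant. Therefore $G$ acts faithfully and birationally on $F$, and preserves every $\cE_{m'}$. It acts regularly on the normalisation $F_1$ of the relative spectrum of the algebra generated by $\cE_m$. There is a birational morphism $F^\circ\to F_1$.

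\medskip
{\em Step 3.} We show that $G$ preserves $M|_F$ and $\Omega$.

Since $M$ is nef and $\alpha$-big, we have $v(M)=-\lim_m\frac1m\min_hv(h)$, where $h$ runs over the stalk of $\cE_m$ at the centre of $v$. So $M|_F$ is invariant.

Only finitely many prime divisors $E\subset F_1$ do not appear as divisors on $F^\circ$. They are exactly those along which some local section of $\cA$ has a pole. Indeed, let $E$ be one of them, and work over an affine open subset of $A$. Take a rational function $h$ with a pole along $E$. The images in $F_1$ of its polar divisors on $F^\circ$ do not contain $E$. Multiply $h$ by a high power of a function on $F_1$ vanishing on these images but not on $E$. The result is a section of $\cA$ with a pole along $E$.

This finite set of divisors is thus $G$-stable. Remove them from the smooth locus of $F_1$. On the remaining invariant open set, $\Omega^{-1}$ is a regular pluri-anticanonical section, because $\Delta\ge0$ on $F^\circ$. It therefore lies in a rational representation of $G$, and so it is invariant. By \eqref{disc}, the action is crepant.

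\medskip
{\em Step 4.} We show that $G$ has a dense orbit.

The kernel of $G\to A$ is affine and commutative. The weights of its diagonalisable part on $\cA$ form a monoid. Let $\Gm\subset T$ be a subtorus. By Lemma \ref{gm} and the formula for $v(M)$, there are local sections of $\cA$ with poles at either end of the general $\Gm$-orbit. So $\Gm$ has weights of both signs on $\cA$. As this holds for every $\Gm\subset T$, the monoid is a group.

Let $h$ be an invariant rational function, and let $\mathcal I=\{s\in\cA\mid sh\in\cA\}$. This non-zero $G$-stable ideal contains the line bundle attached to some weight $\chi$. The algebra $\cA$ contains the line bundle attached to $-\chi$. Their product gives a non-zero global section of $\mathcal I$, which is a constant. So $h\in H^0(\cA)=\bar K$.

By Rosenlicht's theorem there is a dense orbit. It is a torsor, since $G$ is commutative and acts faithfully.
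\end{proof}

\begin{lem}\label{surface}
In Setup \ref{setup}, assume that $M$ is not semi-ample and that $F$ is a surface. Then $F$ is maximally irregular if and only if it is non-rational.
\end{lem}
\begin{proof}
We keep the notation of the previous proof. We have $\nu>\kappa$, so $\nu(M|_F)=1$. We also have $\kappa(\Delta_F^-+M|_F)=0$, since $\ol(F^\circ)=\bar K$. A rational $F$ is its own Albanese fibre, so it is not maximally irregular.

Let $F$ be non-rational. If $\kappa(F)\ge0$, then the klt pair $(F,\epsilon M|_F)$ has Kodaira dimension $0$ and numerical dimension at least $1$. This contradicts abundance for surfaces. So $F$ is birationally ruled over a curve of positive genus. If $M|_F$ had degree zero on the ruling, it would be vertical, nef and non-zero, hence of Iitaka dimension $1$. So it is big on the ruling.
\end{proof}

\subsection{Excluding a torus}
We now work in Setup \ref{homog}. For a finite extension $\tilde K/K$, let $\tilde X\to\tilde B$ be a projective model of the base change on which $M$ is defined.

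To compare $M$ with a translate, it suffices to compare their orders along \emph{test curves} $x\colon(S,0)\to\tilde X$ whose generic point lies in a prescribed dense open set. Indeed, one can take general curves transverse to a given prime divisor on a common model. Finite base changes of $S$ are harmless. By Lemma \ref{model}, $M|_F$ is defined on an equivariant model, where its support is invariant. So we may assume that the orbit of $x(s)$ does not meet this support for $s\ne0$. Then the pull-back of $M$ by an orbit map is supported over $0$, as required in Proposition \ref{liouville}.

\begin{prop}\label{torus}
In Setup \ref{homog}, if $\tilde q(X)=0$, then $T$ is trivial.
\end{prop}
\begin{proof}
Suppose that $T\ne1$. Then $q>0$, so $\dim B>0$.

\medskip
{\em Step 1.} We show that every element of $c(X^*(T))$ has canonical height zero.

We use heights over $K$ with respect to a polarisation of $B$. Let $F'$ be a smooth projective equivariant model of $F$ on which $M$ is defined. Since $M$ is nef on $X$, the height $h_M$ is bounded below on $F'(\bar K)$.

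Choose $r$ with $rM$ Cartier. The bundle $\ol_{F'}(rM)$ is $G$-linearised. Let $z\in F'$ be fixed by $T\times U$, and let $\chi_z$ be the weight of $T$ on the fibre at $z$. The orbit map $A'\to F'$ pulls $\ol(rM)$ back to $c(\chi_z)^{\pm1}$. The canonical height function of this line bundle is additive on $A'(\bar K)$ and bounded below, so it vanishes. Hence the point $c(\chi_z)\in\Pic^0(A')$ has canonical height zero.

It remains to see that the $\chi_z$ span $X^*(T)_\Q$. Let $\lambda\colon\Gm\hookrightarrow T$ be a subtorus. By Lemma \ref{gm}, the invariant rational section of $\ol(rM)$ has non-zero order at the limit point of a general $\lambda$-orbit. So $\lambda$ has non-zero weight at that point. By Borel's theorem, the component of the $\lambda$-fixed locus through it contains a point $z$ as above. Then $\langle\chi_z,\lambda\rangle\ne0$.

\medskip
{\em Step 2.} We construct two groups over $\C$.

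A point of height zero has a multiple which comes from a $\C$-point of the Chow trace \cite[Theorem 9.15]{Con}. So there is an $N>0$ such that $c$ maps $\Lambda=NX^*(T)$ onto a dense subgroup of $\Pic^0(A_0)(\C)$. Here $A_0\ne0$ is an abelian variety over $\C$, and $A_{0,\bar K}$ is a quotient of $A'$. Let $G_0$ be the extension of $A_0$ by the torus with character group $\Lambda$ which $c|_\Lambda$ defines. Then $G_{0,\bar K}$ is the quotient of $G_{\bar K}$ by a Galois-stable subgroup. It descends to a quotient $G_1$ of $G$ over $K$.

Choose a homomorphism $A_{0,\bar K}\to A'$ whose composition with $A'\to A_{0,\bar K}$ is an isogeny. The pull-back of $G/U$ to $A_0$ is defined over $\C$. The pull-back of $G/T$ is a push-out of the universal vector extension of $A_0$. Let $G'$ be the fibre product over $A_0$ of the first pull-back and the universal vector extension. It is an anti-affine group over $\C$, with a homomorphism $G'_{\bar K}\to G_{\bar K}$. The induced map $G'\to G_0$ is surjective. It is defined over $\C$, by rigidity of semi-abelian varieties.

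Let $\tilde K/K$ be a finite Galois extension, with group $\Gamma$, over which all this is defined. By rigidity again, $\Gamma$ acts on $G_0$ by automorphisms over $\C$.

No non-trivial torsion element of $G$ fixes the generic point of $F$. So the generic stabiliser lies in $U$, and the generic orbit induces a $G_1$-torsor over the field of invariants. This torsor has finite order. After composing $G\to G_1$ with multiplication by that order, we obtain an equivariant map $X_K\dashrightarrow G_1$. It gives a dominant map
\[
\rho\colon\tilde X\dashrightarrow G_0
\]
which is equivariant for both $\Gamma$ and $G'$.

\medskip
{\em Step 3.} We show that $M$ is $G'$-invariant on $\tilde X$.

Let $g\in G'$. Choose a smooth complete intersection curve $C\subset A_0$ through $0$ and the image of $g$. Then $\Pic^0(A_0)\to\Pic^0(C)$ is injective. So $\cP=G'|_C\times S$ satisfies the assumptions of Proposition \ref{liouville}. For a test curve $x$, apply it to $\psi(p,s)=p\cdot x(s)$. It shows that $M$ has the same order along $x$ and $g\cdot x$.

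\medskip
{\em Step 4.} We show that the inertia group of every prime divisor $E\subset X$ acts trivially on $\Lambda$. The computation is a variant of the Reid--Tai age criterion.

Let $\tilde E$ lie over $E$, with inertia group $\langle\gamma\rangle$ of order $e$. Write $\ell=\ell_{\tilde E}$. Since $\Delta\ge0$,
\begin{equation}\label{ram}
a(\tilde E)=e\,a(E)\le e .
\end{equation}
Suppose that $\gamma$ acts non-trivially on $\Lambda$. The space of invariant $1$-forms on $G_0$ is an extension of $\Lambda\otimes\C$ by $H^0(A_0,\Omega^1)$. We claim that it contains two independent eigenforms with eigenvalues $\zeta$ and $\zeta^{-1}$, where $\zeta\ne1$. This is clear if $\gamma$ has a non-real eigenvalue on $\Lambda$. Otherwise $\gamma\chi=-\chi$ for some $\chi\ne0$. As $c(\chi)$ is not torsion, the kernel of $\gamma+1$ on $\Pic^0(A_0)$ has positive dimension. So $-1$ is also an eigenvalue on $H^0(A_0,\Omega^1)$, which proves the claim.

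Let $\omega_1,\omega_2$ be the pull-backs of these forms by $\rho$. They have logarithmic poles, so $\ell(\omega_i)\ge0$. At the generic point of $\tilde E$, the element $\gamma$ acts trivially on the fibre of $\Omega^1(\log\tilde E)$. It acts on the conormal line by a primitive $e$-th root of unity. Hence both $\ell(\omega_i)$ are positive, and their sum is divisible by $e$. So
\[
\ell(\omega_1)+\ell(\omega_2)\ge e .
\]
Choose vector fields $\partial_1,\partial_2$ of the $G'$-action with $\omega_i(\partial_j)=\delta_{ij}$. Then
\[
\Omega=\omega_1\wedge\omega_2\wedge\iota_{\partial_2}\iota_{\partial_1}\Omega .
\]

By Step 3 and Lemma \ref{model}, $M$ is defined on a smooth projective $G'$-equivariant model over $\tilde B$. We may assume that $M$ and $\dv\Omega$ are supported on an invariant simple normal crossing divisor $\Sigma$. Since $\tilde E$ is ramified, it does not dominate $\tilde B$. So we may also assume that its centre lies in $\Sigma$.

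Near that centre, let $x_i$ be equations of the components of $\Sigma$. Write $M=\sum m_i\dv x_i$ and $\Omega=\prod x_i^{b_i}\cdot\Omega_0$, where $\Omega_0$ generates the logarithmic top forms. By \eqref{disc} we have $b_i+m_i>0$. The $\partial_j$ are tangent to $\Sigma$, so $\iota_{\partial_2}\iota_{\partial_1}\Omega_0$ is logarithmic. Therefore
\[
a(\tilde E)\ge\ell(\omega_1)+\ell(\omega_2)+\sum_i(b_i+m_i)\ord_{\tilde E}x_i>e,
\]
contradicting \eqref{ram}.

\medskip
{\em Step 5.} Let $\Gamma_1$ be the kernel of the action of $\Gamma$ on $\Lambda$. By Step 4, the normalisation $X_1$ of $X$ in $\C(\tilde X)^{\Gamma_1}$ is quasi-\'etale over $X$. Since $c(\Lambda)$ is dense, $\Gamma_1$ acts trivially on $A_0$. So $\rho$ induces a dominant map $X_1\dashrightarrow A_0$. This contradicts $\tilde q(X)=0$.
\end{proof}

\subsection{Untwisting}
Assume now that $T$ is trivial. The class of $G$ gives an inclusion
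\[
U^\vee\subset H^1(A',\ol)=H^1(Y_K,\ol),
\]
and we use the notation of Subsection \ref{twists} for $(Y_K,U)$. Over $\bar K$, the torsor $P$ is the quotient of $G$ by a finite subgroup. So $G$ acts on $P$, lifting its action on $Y_K$. Such a lift is unique because $G$ is anti-affine, so it is defined over $K$.

\begin{prop}\label{untwist}
In Setup \ref{homog}, assume that $T$ is trivial. Then $(X,\Delta)$ is a $\cU$-pair. It is crepant to the twist of a projective klt pair $(X_0,\Delta_0)$ with the following properties.

There is a rational fibration $X_0\dashrightarrow W$ over $B$, with fibres birational to abelian varieties of dimension $q$. The divisor $M_0=-(K_{X_0}+\Delta_0)$ is the pull-back of a nef divisor $M_W$ with $\nu(M_W)=\nu(M)$. If $\nu(M)=\dim X-q$, then $M_0$ is semi-ample and $M$ is big on the general Albanese fibre of $F$.
\end{prop}
\begin{proof}
{\em Step 1.} We show that $M$ is invariant under $\cU$.

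Let $x$ be a test curve lying over $b\colon S\to\tilde B$, and let $u$ be a section of $\cU$ near $b(0)$. Over the generic point of $S$, choose a smooth complete intersection curve $C\subset A'_b$ through the origin. The orbit of the image of $x$ gives a map $C\to Y_b$, which is injective on $H^1$. After a finite base change, it extends to a morphism $\mathcal C\to\tilde Y$ from a semistable model $p\colon\mathcal C\to S$.

Let $\cP$ be the pull-back of $\tilde P$ to $\mathcal C$. After shrinking $S$, it is a torsor under $b^*\cU\simeq\Ga^d$. The map
\[
b^*R^1\pi_*\ol_{\tilde Y}\to R^1p_*\ol_{\mathcal C}
\]
is the canonical extension of an injection of polarisable variations of Hodge structure with unipotent monodromy. Such an injection splits. Since $\cU^\vee$ is a subbundle, the map $\cU^\vee_{b(0)}\to H^1(C_0,\ol)$ is injective. So $\cP$ satisfies the assumptions of Proposition \ref{liouville}.

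Over the generic point of $S$, the torsors $\cP$ and $G_b|_C$ have the same class. The origin of $C$ gives a section of $p$, which lifts near $0$ to a section $\sigma$ of $\cP$. We choose the isomorphism of torsors so that $\sigma$ corresponds to the identity of $G_b$. The orbit map of $x$ then defines $\psi\colon\cP\dashrightarrow\tilde X$. It sends the sections $\sigma$ and $\sigma+b^*u$ to $x$ and $u\cdot x$. By Proposition \ref{liouville}, $M$ has the same order along both. By \eqref{disc}, $(X,\Delta)$ is a $\cU$-pair.

\medskip
{\em Step 2.} We describe the inverse twist.

Let $(X_0,\Delta_0)$ be given by Proposition \ref{transfer} for $\tau=-1$. We represent $M_0$ by the divisor obtained from $M$ by regluing. The generic fibre of $X_0$ is birational to
\[
(X_K\times_{Y_K}P)/U,
\]
where $U$ acts diagonally. The diagonal action of $G$ on this quotient factors through the abelian variety $A'=G/U$ and preserves $M_0$. Its orbits have dimension $q$. Let $W$ be the birational quotient.

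The divisor $M_0$ is vertical over $W$ and nef. So it is the pull-back of a nef divisor $M_W$ on a model of $W$, and $\nu(M_W)=\nu(M_0)=\nu(M)$.

If $\nu(M)=\dim X-q=\dim W$, then $M_W$ is big. So $\kappa(M_0)=\nu(M_0)$, and $M_0$ is semi-ample. A general fibre of $X_0$ over $Y_K$ is generically finite over a general fibre of $W\dashrightarrow B$, so $M_0$ is big on it. Twisting changes neither this fibre nor the divisor on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfib}]
Setup \ref{homog} holds by Theorem \ref{alb}. The first two assertions are Propositions \ref{torus} and \ref{untwist}. The latter also gives $\nu\le\dim W=n-q$, and shows that $F$ is maximally irregular in case of equality. The converse is part of Proposition \ref{fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(A) By Propositions \ref{fibre} and \ref{torus}, the generic fibre is birational to a torsor under a vector extension $G$, and $q=n-\nu$. The quotient of this torsor by $U$ is its Albanese torsor $Y_K$, so the torsor is $P$. Thus $X$ is birational to $\pr(\cV)$, and
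\[
\nu-\kappa=\dim F-q=\dim U\le q=n-\nu .
\]
In Proposition \ref{untwist}, the generic fibre of $X_0$ is birational to $(P\times_{Y_K}P)/U=Y_K\times U$, and $W$ is birational to $U$. So $(X_0,\Delta_0)$ is split.

\medskip
(B) A split pair is a $\cU$-pair. By Proposition \ref{transfer}, its twist is crepant to a klt pair $(X,\Delta)$ with nef anti-log-canonical divisor of numerical dimension $\dim B+\dim U$.

Let $\Omega$ be a top form which is translation invariant on $Y_K\times U$. Put $M_0=M_\Omega$ on $X_0$, and let $M$ be its twist. A general fibre of the fibration defined by $M_0$ is birational to an abelian variety. On it, $\dv\Omega+\Delta_0$ is effective and $\Q$-linearly trivial, hence zero. So $M_0$ is the pull-back of a nef and big divisor $M_W$ on a projective model of $U$.

The divisor $M_W$ is invariant under $\cU$, so it is zero on the $K$-variety $U$. Hence $M$ is zero on $P$. Since $\ol(P)=K$, all sections of multiples of $M$ lie in $K$. Moreover, $M$ is big on the general fibre over $Y_K$, and $Y_K$ is the Albanese torsor of $P$. It remains to show that $\kappa(M)\ge\dim B$.

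Take an equivariant model over $\tilde B$ on which $M_W$ is defined, and let $\mathcal R_k$ be the direct image of $\ol(kM_W)$ on $\tilde B$. Its sections are polynomials on $U$, and it is stable under derivation by local sections of $\cU$. Let $H$ be ample on $\tilde B$. For some $k$, the sheaf $\mathcal R_k(-2H)$ has a non-zero section, say of degree $j$. Its $j$-th derivatives are constant along $U$. Taking products of $l$ of them gives a non-zero map
\[
S^l\big(S^j\cU\otimes\ol(H)\big)\to(\mathcal R_{kl}\cap\tilde K)(-lH).
\]
Since $\cU$ is nef, the left-hand side is globally generated for large $l$. So there is an $h\in\tilde K^*$ with $\dv h+klM_0\ge lH$. Twisting does not affect $h$ or $H$, so $\dv h+klM\ge lH$ on $\tilde X$. Hence $\kappa(M)\ge\dim B$.
\end{proof}

\section{Threefolds and examples}\label{last}

\begin{proof}[Proof of Theorem \ref{three}]
We replace $X$ by a $\Q$-factorial terminalisation. It has isolated hypersurface singularities, whose links are simply connected. So its quasi-\'etale covers are \'etale. They are trivial because $X$ is rationally connected, and thus $\tilde q(X)=0$. We have $\nu=2$, so Riemann--Roch and vanishing give
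\[
h^0(-K_X)\ge\chi(-K_X)=3 .
\]

By Lemma \ref{surface} and Theorem \ref{main}, $X$ is crepant to the twist of a split pair $(X_0,\Delta_0)$, with $B=\pr^1$ and $\dim Y_K=\dim U=1$. The relatively minimal model $\pi_Y\colon Y\to\pr^1$ of $Y_K$ is a rational surface. Let $m$ be the multiplicity of its multiple fibre, with $m=1$ if there is none. By the canonical bundle formula, there is a rational $2$-form $\eta$ on $Y$ with
\[
\dv\eta=\pi_Y^*\Big(\sum_pe_p\,p\Big),\qquad e_p\in\tfrac1m\Z,\qquad\sum_pe_p=-\tfrac1m .
\]
Choose a linear coordinate $u$ on $U$. It identifies $\cL=(R^1\pi_{Y*}\ol_Y)^\vee$ with a subsheaf $\ol(\sum l_p\,p)$ of $K$, where $\sum l_p=1$.

Put $\Omega=\eta\wedge du$ and $M_0=M_\Omega$. The divisor $D=\{u=\infty\}$ has log discrepancy $a\ge1$, because it corresponds to a divisor over $X$. By \eqref{disc}, $\ord_DM_0=a+1$.

\medskip
{\em Step 1.} We attach a concave function to each $p\in\pr^1$.

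Choose $k$ with $|kM_0|$ free, and a basis $(h_j)$ of its sections. The $h_j$ are polynomials in $K[u]$, of maximal degree $k(a+1)$. Let $t$ be a parameter at $p$, and let $K_p$ be the completion of $K$, with $\log|t|=-1$.

We consider closed discs $\delta\subset\overline{K_p}$ of rational logarithmic radius $\rho(\delta)$. Up to conjugation, they correspond to the divisorial valuations of $K(u)$ over $p$, by $v(h)=-v(t)\sup_\delta\log|h|$. Put
\[
g_p=\tfrac1k\max_j\log|h_j|,\qquad g_p(\delta)=\sup_\delta g_p .
\]
If a divisorial valuation $v$ of $\C(X_0)$ restricts to $\delta$, then $v(M_0)=v(t)g_p(\delta)$. Define
\[
\phi_p(s)=\inf_\delta\big(g_p(\delta)-s\rho(\delta)\big),\qquad0\le s\le a+1 .
\]

The sections of $-K_X$ lie in $K$. They are the functions $h$ with $\ord_ph+\phi_p(0)\ge0$ for all $p$. Also $\phi_p(a+1)=\frac1k\max_j\log|c_j|$, where $c_j$ is the coefficient of $u^{k(a+1)}$ in $h_j$. So the concave function $\phi_p$ is finite, and it is zero for almost all $p$. From $h^0(-K_X)\ge3$ and the product formula we get
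\begin{equation}\label{ends}
\sum_p\lfloor\phi_p(0)\rfloor\ge2,\qquad\sum_p\phi_p(a+1)\ge0 .
\end{equation}

\medskip
{\em Step 2.} We bound $\phi_p(1)$.

Choose a prime divisor $E\subset X_0$ over $p$. Let $\delta_p$ be its disc, and put $\rho_p=\rho(\delta_p)$ and $w=\ord_Et$. Since $Y$ is smooth and the centre of $E$ is a proper subvariety of $Y$, we have $\ell_E(\eta)\ge1+we_p$. After a finite extension of $K$, we can write $u=c+t^{-\rho_p}u'$, with $c$ in the base field and $u'$ a unit along $E$. So $\ell_E(\frac{dt}t\wedge du)\ge-w\rho_p$.

The form $\frac{dt}t$ divides $\eta$ and is part of a basis of the logarithmic forms along $E$. Hence $\ell_E(\Omega)\ge\ell_E(\eta)+\ell_E(\frac{dt}t\wedge du)$. By \eqref{disc},
\[
1\ge a(E)\ge1+w\big(e_p-\rho_p+g_p(\delta_p)\big),
\]
and so
\begin{equation}\label{mid}
\phi_p(1)\le g_p(\delta_p)-\rho_p\le-e_p .
\end{equation}
By concavity, \eqref{ends} and \eqref{mid} give
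\[
\frac1m\ge\sum_p\phi_p(1)\ge\frac a{a+1}\sum_p\phi_p(0)+\frac1{a+1}\sum_p\phi_p(a+1)\ge\frac{2a}{a+1}\ge1 .
\]
All these inequalities are therefore equalities. So $m=a=1$, each $\phi_p$ is affine, the $\phi_p(0)$ are integers with sum $2$, and equality holds in \eqref{mid}.

\medskip
{\em Step 3.} We determine $X_0$.

The affine function $g_p(\delta_p)-s\rho_p$ dominates $\phi_p$ on $[0,2]$ and agrees with it at $s=1$. So the two coincide. Thus the $\rho_p=\phi_p(0)+e_p$ are integers with sum $1$.

Equality at $s=0$ shows that $g_p$ is constant on $\delta_p$. Equality at $s=2$ shows that an $h_j$ with maximal $|c_j|$ has all its roots in $\delta_p$. Hence, for any $c_p\in\delta_p$,
\[
g_p(u)=\phi_p(0)+2\max\{0,\ \log|u-c_p|-\rho_p\}.
\]
So $\delta_p$ is the set of minima of $g_p$. It is the unit disc for almost all $p$. It is Galois-invariant, so by averaging we may take $c_p\in K_p$.

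Let $u_0$ generate $\cU$ at a point over $p$. Translation by $u_0$ preserves $g_p$, hence $\delta_p$, so $\log|u_0|\le\rho_p$. Quotient singularities are rational, so $\cL^\vee$ is the sheaf of $\Gamma$-invariant sections of $\cU^\vee$. This means that $l_p=\lceil\log|u_0|\rceil$. Thus $l_p\le\rho_p$, and equality holds because both sides have sum $1$.

Since $H^1(\pr^1,\cL)=0$, some element of $K$ lies in every $\delta_p$. After translating by it, we may take all $c_p=0$. The formula for $g_p$ now says that $M_0$ is defined on $\pr(\ol_Y\oplus\pi_Y^*\cL^\vee)$, where it equals
\[
2D+\sum_p(l_p-e_p)F_p=-\dv\Omega .
\]
Here $F_p$ is the fibre over $p$. As $\pi_Y^*\cL^\vee\simeq\ol_Y(K_Y)$, the pair $(X_0,\Delta_0)$ is crepant to $\pr(\ol_Y\oplus\ol_Y(K_Y))$.

\medskip
{\em Step 4.} We determine $X$.

We may assume that $\tilde Y$ dominates $Y$. Since $\cU$ is contained in the pull-back of $\cL$, the cocycle $(u_{ij})$ defines a class in
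\[
H^1(\tilde Y/\Gamma,\cL)=H^1(Y,-K_Y).
\]
This class is non-zero on the generic fibre. So $X$ is crepant to $\pr(\cV)$ for the non-split extension of Theorem \ref{xie}. Crepant $\Q$-factorial terminal threefolds are connected by flops \cite[Theorem 4.6]{Kaw02}, and these flops preserve smoothness \cite[Theorem 2.4]{Kol89}.
\end{proof}

\begin{ex}\label{hilb}
Let $Y_1$ be a rational elliptic surface as in Theorem \ref{xie}, and let $Y=Y_1^{[g]}$ be its Hilbert scheme of $g$ points. There is an abelian fibration $Y\to\pr^g$, and $-K_Y$ is the pull-back $H$ of a hyperplane. We have
\[
H^1(Y,H)=H^1(Y_1,-K_{Y_1})\otimes S^{g-1}H^0(Y_1,-K_{Y_1})\simeq\C^g .
\]
A generator of the first factor is non-zero on a general fibre of $Y_1$, as shown in the proof of \cite[Theorem 1.4]{Xie2}. So, by Lagrange interpolation, $H^1(Y,H)$ restricts isomorphically onto $H^1(\ol)$ of a general fibre of $Y$. A subspace of dimension $d\le g$ defines an extension
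\[
0\to\ol_Y\to\cV\to\ol_Y(K_Y)^{\oplus d}\to0 .
\]
On the rational manifold $X=\pr(\cV)$ we have $-K_X=(d+1)(D+H)$, where $D=\pr(\ol_Y(K_Y)^{\oplus d})$. This divisor is nef, because $\cV(H)$ is an extension of nef bundles. The complement of $D$ in a general fibre over $\pr^g$ is an anti-affine group. Hence the fibre is maximally irregular, and
\[
n=2g+d,\qquad\nu=g+d,\qquad\kappa=g .
\]
For $d=g$ we get $2\nu=n+\kappa$. For $d=g=1$ we recover Xie's threefolds.
\end{ex}

\begin{ex}\label{torusex}
Let $L$ be a non-torsion line bundle of degree zero on an elliptic curve $C$. The surface $F=\pr(\ol_C\oplus L)$ compactifies an anti-affine extension of $C$ by $\Gm$. Inversion extends to $F$ and has eight fixed points. Let it act on $F\times\pr^1$ together with a non-trivial involution of $\pr^1$, and let $X$ be the quotient.

Then $X$ is terminal, with sixteen points of type $\frac12(1,1,1)$. It is rationally connected, being fibred in rational curves over the rational surface $(C\times\pr^1)/\pm1$. The divisor $-K_X$ is nef with $\nu=2$ and $\kappa=1$, and the general fibre of its Iitaka fibration is $F$. So Theorems \ref{main}(A) and \ref{anyfib} fail without the condition $\tilde q(X)=0$, and Theorem \ref{three} fails without the Gorenstein condition.
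\end{ex}

\end{document}
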